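# Flats and quasiflats from a sublinearly conical combing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Descombes proved that a proper cocompact space with a conical geodesic bicombing contains an isometric copy of every normed space whose unit ball occurs in it asymptotically. We replace the bicombing by a combing from a single base point, and we allow errors in the conical inequality. With no error we still obtain an isometric flat. With an additive error $a$ we obtain a flat up to the same error $a$. With an unbounded sublinear error we obtain a quasiflat whose additive distortion is uniformly sublinear. In every case the norm is preserved.

## 1. Introduction

A finite-dimensional normed space $V$ is *asymptotic to* a metric space $X$ if there are $R_k\to\infty$, $\varepsilon_k\to0$ and maps $\Phi_k\colon B_V(R_k)\to X$ with
$$\big|d(\Phi_kx,\Phi_ky)-\|x-y\|\big|\le\varepsilon_kR_k. \tag{1}$$
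Here $B_V(R)$ is the closed $R$-ball about $0$. Equivalently, the unit ball of $V$ is a Gromov–Hausdorff limit of sets $R_k^{-1}S_k$ with $S_k\subset X$. The *asymptotic rank* $\operatorname{asrk}X$ is the supremum of the dimensions of such $V$ [We].

### Previous results

Let $X$ be proper and *cocompact*, meaning that its isometry group acts cocompactly. Kleiner [Kl, Theorem D], extending work of Anderson and Schroeder [AS], proved that if $X$ is a Busemann space, then $\operatorname{asrk}X$ is the largest dimension of an isometrically embedded normed space. The strongest theorem of this kind known to me is the following.

**Theorem (Descombes [De, Theorem 1.1]).** *Suppose that a proper cocompact space $X$ has constant-speed geodesics $\sigma_{xy}\colon[0,1]\to X$ from $x$ to $y$, for all $x,y$, with*
$$d(\sigma_{xy}(t),\sigma_{x'y'}(t))\le(1-t)d(x,x')+t\,d(y,y').$$
*Then every normed space asymptotic to $X$ embeds isometrically in $X$.*

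The proof uses contracting barycenters, which are built from this exact two-sided inequality. Under a different hypothesis, a coarse median structure, Munro and Petyt [MP, Proposition 3.1] construct quasiflats from the rank of asymptotic cones.

### New results

Call $\kappa\colon[0,\infty)\to[0,\infty)$ *sublinear* if it is nondecreasing and $\kappa(r)/r\to0$ as $r\to\infty$.

**Definition.** A *sublinearly conical combing* of $X$ based at $o$ is a family of maps $h_t\colon X\to X$, $t\in[0,1]$, with $h_0\equiv o$ and $h_1=\mathrm{id}$, having the following property. There is a sublinear $\kappa$ such that, for all $\rho\ge0$, all $x,y$ in the closed ball $B(o,\rho)$, and $0\le s\le t\le1$,
$$d(h_tx,h_ty)\le t\,d(x,y)+\kappa(t\rho),\tag{C1}$$
$$d(h_sx,h_tx)\le(t-s)\,d(o,x)+\kappa(t\rho),\tag{C2}$$
$$d(h_tx,x)\le(1-t)\,d(o,x)+\kappa(t\rho).\tag{C3}$$

No continuity, consistency or equivariance is assumed, and $X$ need not be geodesic. If the paths $t\mapsto h_tx$ are constant-speed geodesics, then (C2) and (C3) are automatic.

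**Main Theorem.** *Let $X$ be a proper cocompact metric space with a sublinearly conical combing, and let $V$ be a normed space asymptotic to $X$.*

**(A)** *The asymptotic rank of $X$ is finite.*

**(B)** *There are a map $f\colon V\to X$ and a sublinear $\kappa'$ such that*
$$\big|d(fx,fy)-\|x-y\|\big|\le\kappa'(\|x-y\|)\qquad\text{for all }x,y\in V.$$
*In particular, for every $\delta>0$, this one map is a quasi-isometric embedding with multiplicative constant $1+\delta$.*

**(C)** *If (C1) holds with a constant $a\ge0$ in place of $\kappa(t\rho)$, then $f$ can be chosen with*
$$\big|d(fx,fy)-\|x-y\|\big|\le a\qquad\text{for all }x,y\in V.$$
*For $a=0$ it is an isometric embedding.*

Descombes' theorem follows from (C) with $h_tx=\sigma_{ox}(t)$ and $a=0$.

**Corollary 1.** *For $X$ as in the Main Theorem and any asymptotic cone $Y$ of $X$, the following numbers are finite and equal:*

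- *the asymptotic rank of $X$;*
- *the largest $n$ such that $\mathbb R^n$ embeds quasi-isometrically in $X$;*
- *the largest topological dimension of a compact subset of $Y$.*

*If $X$ is geodesic, then it is either Gromov hyperbolic or contains a quasi-isometrically embedded Euclidean plane.*

**Corollary 2.** *Let $X$ be proper, cocompact and geodesic. Let $\omega\ge0$ be nondecreasing with $\int_1^\infty\omega(r)r^{-2}\,dr<\infty$. Suppose there are constant-speed geodesics $t\mapsto c_tx$ from $o$ to each $x\in X$ such that*
$$d(c_tx,c_ty)\le t\,d(x,y)+\omega(\rho)\qquad\text{for }x,y\in B(o,\rho).$$
*Then (A), (B) and Corollary 1 hold. In particular, they hold if geodesic triangles of diameter at most $\rho$ satisfy the CAT(0) inequality up to the additive error $\omega(\rho)$.*

This gives a quasiflat theorem for Kar's asymptotically CAT(0) groups [Ka] whenever the error is, for example, $O(r/\log^{1+\delta}r)$. I do not know whether the integral condition can be removed for geodesic spaces.

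### Examples and sharpness

1. *The hypothesis is strictly weaker than Descombes' even for $\kappa=0$.* Let $Z$ be the closed unit ball about the apex of a two-dimensional Euclidean cone of angle less than $2\pi$. Homotheties give $Z\times\mathbb R^n$ a combing with $\kappa=0$. Opposite points of $Z$ are joined by two geodesics, each a limit of unique geodesics. Hence $Z\times\mathbb R^n$ has no continuous geodesic bicombing.

2. *The constant in (C) is optimal.* For $X=\mathbb Z$ and $h_tx=\lfloor tx\rfloor$ we have $a=1$. A map $\mathbb R\to\mathbb Z$ with a smaller error bound would be locally constant, which is impossible.

3. *The error in (B) cannot always be bounded.* Give $\mathbb R^n$ the metric $\varphi(|x-y|)$, where $\varphi(r)=r+\sqrt r$. The maps $h_tx=tx$ satisfy the definition with $\kappa(r)=\sqrt{2r}$, and Euclidean $n$-space is asymptotic to this space. No line embeds with bounded error, since $\varphi(r)+\varphi(s)-\varphi(r+s)\to\infty$ as $r,s\to\infty$.

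4. *One cannot replace $\kappa(t\rho)$ by $\kappa(\rho)$ throughout the definition.* Take instead $\varphi(r)=\int_0^r ds/\log(e+s)$. Then $\varphi(tr)/\varphi(r)\to t$ uniformly on $[0,1]$. So $h_tx=tx$ satisfies the weakened conditions, and the asymptotic rank is $n$. Since $\varphi(r)=o(r)$, there is not even a quasigeodesic ray.

### Method

We use no barycenters. Distances to far points of an approximate flat give a coordinate map $\pi$ and an "excess" function $E$. We define $f(x)$ by minimizing $E$ plus a concave penalty in $\|\pi-x\|$. For (B), we first enlarge $V$ to a maximal asymptotic normed space. We then show that $\pi$ is isometric on the minimizers up to sublinear error.

The use of smooth points of the norm goes back to Figiel [Fi]. The penalization is in the spirit of Ekeland's variational principle. The averaging in Section 5 is a variant of Step 3 of [De].

## 2. Preliminaries

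Throughout, $X$ is as in the Main Theorem. Ultralimits are taken along a nonprincipal ultrafilter on $\mathbb N$, and $s_+=\max(s,0)$.

We use the following classical results.

- **Dvoretzky's theorem** [MS]. Given $n$ and $\delta>0$, every normed space of sufficiently large dimension has an $n$-dimensional subspace that is $(1+\delta)$-isomorphic to Euclidean space.
- **Concentration on the sphere** [MS]. For fixed $c>0$, the mean of $\operatorname{dist}(\cdot,S)$ over $S^{n-1}$ tends to $0$ as $n\to\infty$, uniformly over Borel sets $S$ of normalized measure at least $c$.
- **Metric differentiation** [Ki]. Let $F$ be a locally Lipschitz map from an open subset of $\mathbb R^j$ to a metric space. At almost every $z$ there is a seminorm $N$, the *metric differential*, with $d(Fx,Fy)=N(x-y)+o(|x-z|+|y-z|)$. If $N$ is degenerate almost everywhere, the image of $F$ has zero $j$-dimensional Hausdorff measure.

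A nonnegative function that is bounded on bounded sets and is $o(r)$ has an unbounded, continuous, concave, sublinear majorant. To get one, take the infimum of its increasing affine majorants, evaluate it at $r+1$, and add $\sqrt r$. Such a majorant is subadditive.

**Changing the base point.** Choose $D$ such that every $p\in X$ is within $D$ of $\gamma o$ for some isometry $\gamma$. Put $h^p_t=\gamma h_t\gamma^{-1}$ for $t>0$, and $h_0^p\equiv p$. After replacing $\kappa$ by $\kappa(\cdot+D)+2D$, each family $h^p$ satisfies (C1)–(C3) with base point $p$. The hypothesis of (C) is preserved with the same $a$.

Adding (C3) for $z$ to (C1) for $z,y$ gives the key inequality
$$d(z,h_t^py)\le(1-t)\,d(z,p)+t\,d(z,y)+2\kappa(t\rho)\qquad\big(y,z\in B(p,\rho)\big).\tag{2}$$

## 3. Proof of (A)

Suppose $\operatorname{asrk}X=\infty$. By Dvoretzky's theorem and a diagonal argument, every Euclidean space is asymptotic to $X$.

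Fix $r>0$ with $\kappa(5r)\le r/10$. By properness and cocompactness, there is $M$ such that every ball of radius $6r$ is covered by $M$ balls of radius $r/10$.

For any $n$, there are $R\ge r$ and a Borel map $z\colon S^{n-1}\to X$ with finite image such that
$$\big|d(z(\xi),z(\xi'))-R|\xi-\xi'|\big|\le R/10 .$$
Let $p$ minimize the proper continuous function $A(q)=\int d(q,z(\xi))\,d\xi$, where $d\xi$ is the normalized measure. Pairing antipodal points gives $A(p)\ge0.95R$. Also
$$d(p,z(\xi))\le A(p)+A(z(\xi))\le2A(z(\xi))\le5R.$$

Put $t=r/R$ and $y(\xi)=h_t^pz(\xi)\in B(p,6r)$. For every $q\in X$, minimality and (C3) give
$$A(p)\le A(q)\le\int d(q,y(\xi))\,d\xi+(1-t)A(p)+r/10 .$$
Hence $\int d(q,y(\xi))\,d\xi\ge0.85r$.

On the other hand, some ball $B(q,r/10)$ contains $y(\xi)$ for all $\xi$ in a Borel set $S$ of measure at least $1/M$. By (C1), $d(y(\xi),y(\xi'))\le r|\xi-\xi'|+r/5$. Therefore
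$$\int d(q,y(\xi))\,d\xi\le0.3r+r\int\operatorname{dist}(\xi,S)\,d\xi .$$
Since $M$ is independent of $n$, concentration gives a contradiction for large $n$. ∎

## 4. Coordinates and almost minimizers

Let $W\ne0$ be a normed space asymptotic to $X$.

### Notation

Choose a countable dense family $(v_i)_{i\in I}$ of unit vectors at which the norm is differentiable. Take it to be symmetric, with $v_{-i}=-v_i$. Let $\ell_i$ be the derivative of the norm at $v_i$. It is the unique functional of norm at most $1$ with $\ell_i(v_i)=1$. Choose weights $w_i=w_{-i}>0$ with sum $1$. Then
$$\|x\|=\sup_i\ell_i(x),\qquad\sum_iw_i\ell_i=0.$$
By differentiability and dominated convergence,
$$\mu(\lambda):=\sum_iw_i\sup_{\|x\|\le1}\big(\|x+\lambda v_i\|-\lambda-\ell_i(x)\big)\longrightarrow0\qquad(\lambda\to\infty).$$
Each supremum here lies in $[0,2]$.

Choose $I_0\subset I$ such that $(\ell_i)_{i\in I_0}$ is a basis of $W^*$. Choose $L\ge1$ with $\|x\|\le L\max_{i\in I_0}|\ell_i(x)|$, and put $C=L/\min_{i\in I_0}w_i$.

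Suppose $(u_i)_{i\in I}$ are $1$-Lipschitz functions on a metric space, uniformly bounded at some point. Their *excess* $E$ and their $W$-valued *coordinate map* $\pi$ are defined by
$$E=\sum_iw_iu_i,\qquad\ell_i\circ\pi=u_i\quad(i\in I_0).\tag{3}$$
Thus $E$ is $1$-Lipschitz and $\pi$ is $L$-Lipschitz.

Take maps $\Phi_k$ as in (1) for $W$. Enlarging $\varepsilon_k$ and discarding finitely many terms, we may assume
$$\varepsilon_kR_k\ge\max\{\sqrt{R_k},\kappa(3R_k)\},\qquad\varepsilon_k^{1/4}\le1/(5L).$$
Put
$$o_k=\Phi_k(0),\qquad T_k=\varepsilon_k^{1/2}R_k,\qquad N_k=\varepsilon_k^{1/4}R_k,$$
so that $5LT_k\le N_k\le R_k$. On $X$ define
$$u_i(p)=d\big(p,\Phi_k(-R_kv_i)\big)-R_k,$$
and define $E,\pi$ by (3). These functions depend on $k$, which we usually suppress. By (1) and the triangle inequality for the pairs $\pm i$,
$$|u_i(o_k)|\le\varepsilon_kR_k,\qquad E\ge-\varepsilon_kR_k\ \text{ on }X.\tag{4}$$

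### Local models

**Lemma 3.** *There is an unbounded, continuous, concave, sublinear function $\beta$, with $\beta(T_k)\ge\varepsilon_k^{3/4}R_k$ for all $k$, that has the following property. For every $k$, every $p\in B(o_k,N_k)$ and $0<r\le N_k$, there is a map $g=g_{p,r}\colon B_W(r)\to X$ such that, for all $x,y$ and $i$:*

(a) $d(gx,gy)\le\|x-y\|+\beta(r)$ *and* $d(p,gx)\le\|x\|+\beta(r)$;

(b) $E(gx)\le E(p)+\beta(r)$;

(c) $w_i\,|u_i(gx)-u_i(p)-\ell_i(x)|\le\beta(r)+(E(p)-E(gx))_+$;

(d) $\|\pi(gx)-\pi(p)-x\|\le C\big(\beta(r)+(E(p)-E(gx))_+\big)$.

*Under the hypothesis of (C), also $d(gx,gy)\le\|x-y\|+a+\varepsilon_k^{3/4}r$.*

*Proof.* For an integer $1\le\lambda\le\varepsilon_k^{-1/4}$, put $t=\lambda r/R_k\le1$ and define
$$g(x)=h_t^p\Phi_k(x/t),\qquad b=r\mu(\lambda)+3\varepsilon_k^{1/4}\lambda r+2\kappa(3\lambda r).$$
The image of $\Phi_k$ lies in $B(p,3R_k)$. So (C1) and (C2) give
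$$d(gx,gy)\le\|x-y\|+\varepsilon_k\lambda r+\kappa(3\lambda r),\qquad d(p,gx)\le\|x\|+2\varepsilon_k^{1/4}\lambda r+\kappa(3\lambda r).$$
This is (a) with $b$ in place of $\beta(r)$. Replacing $\kappa(3\lambda r)$ by $a$ in the first estimate proves the last assertion.

Apply (2) with $z=\Phi_k(-R_kv_i)$. Since $d(z,p)\ge R_k-\varepsilon_kR_k-N_k$, we get
$$u_i(gx)-u_i(p)\le\|x+\lambda rv_i\|-\lambda r+3\varepsilon_k^{1/4}\lambda r+2\kappa(3\lambda r).$$
Thus the numbers $\delta_i=u_i(gx)-u_i(p)-\ell_i(x)$ satisfy
$$\sum_iw_i(\delta_i)_+\le b,\qquad\sum_iw_i\delta_i=E(gx)-E(p).$$
Subtracting gives $\sum_iw_i(-\delta_i)_+\le b+E(p)-E(gx)$. This proves (b) and (c), and hence (d), with $b$ in place of $\beta(r)$.

Now choose $\lambda$ to minimize $b$, and let $b_*(r)$ be the supremum of this minimum over all $k$ with $N_k\ge r$. Taking $\lambda=1$ shows that $b_*$ is bounded on bounded sets. As $r\to\infty$, the condition $N_k\ge r$ forces $k\to\infty$. Hence $\limsup b_*(r)/r\le\mu(\lambda)$ for every fixed $\lambda$, and so $b_*(r)=o(r)$.

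The function $\sup_k\varepsilon_k^{1/4}\min(r,T_k)$ is also $o(r)$. Let $\beta$ be a majorant of both functions as in Section 2. ∎

### Almost minimizers

Put $\theta(s)=7\beta(Ls)$ and
$$\Sigma_k=\big\{p\in B(o_k,T_k):\ E(q)\ge E(p)-\theta(d(p,q))\ \text{ for all }q\in X\big\}.$$

**Lemma 4.** *There is a constant $C_1$ with the following property. For every $x\in W$ and all sufficiently large $k$, depending on $x$, some $p\in\Sigma_k$ satisfies $\|\pi(p)-x\|\le C_1$.*

*Proof.* The function
$$F(p)=E(p)+\beta(d(p,o_k))+6\beta(\|\pi(p)-x\|)$$
is continuous and tends to infinity, by (4). Let $p$ be a minimizer, and put $\rho=\|\pi(p)-x\|$.

For fixed $x$, comparison with $F(o_k)$ and (4) give
$$\beta(d(p,o_k))+6\beta(\rho)=O(\varepsilon_kR_k).$$
For large $k$ this is less than $\beta(T_k)$, so $d(p,o_k)<T_k$ and $\rho<T_k$. Minimality and subadditivity give, for every $q$,
$$E(q)\ge E(p)-\beta(d(p,q))-6\beta(L\,d(p,q)).$$
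Thus $p\in\Sigma_k$.

It remains to bound $\rho$ independently of $x$ and $k$. If $\rho\le\beta(\rho)$, sublinearity gives such a bound. Otherwise put
$$q=g_{p,\rho}(x-\pi(p)),\qquad\Delta=E(p)-E(q).$$
By Lemma 3,
$$d(p,q)\le2\rho,\qquad\Delta_+-\Delta\le\beta(\rho),\qquad\|\pi(q)-x\|\le C(\beta(\rho)+\Delta_+).$$
Choose $c_0$ with $6\beta(s)\le c_0+s/C$ for all $s$. Then $F(p)\le F(q)$ yields
$$\Delta+6\beta(\rho)\le\beta(2\rho)+6\beta(\|\pi(q)-x\|)\le3\beta(\rho)+c_0+\Delta_+ .$$
Hence $2\beta(\rho)\le c_0$. As $\beta$ is unbounded, this bounds $\rho$. ∎

## 5. Proof of (C)

We may assume $V\neq0$ and take $W=V$. For large $k$ choose $p_k\in\Sigma_k$. Choose $r_k\to\infty$ with $r_k\le N_k$ and $\varepsilon_k^{3/4}r_k\to0$. The maps $g_k=g_{p_k,r_k}$ satisfy
$$d(g_kx,g_ky)\le\|x-y\|+a_k,\qquad\text{where }a_k\to a.\tag{5}$$
On $B_W(r_k)$ define
$$\varphi_{k,i}=u_i\circ g_k-u_i(p_k),\qquad\psi_{k,i}(x)=\inf_{y\in B_W(r_k)}\big(\varphi_{k,i}(y)+\|x-y\|\big).$$
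The function $\psi_{k,i}$ is $1$-Lipschitz, and (5) gives $\varphi_{k,i}-a_k\le\psi_{k,i}\le\varphi_{k,i}$. Since $p_k\in\Sigma_k$, Lemma 3(a),(c) give
$$w_i|\varphi_{k,i}-\ell_i|\le\beta(r_k)+\theta(r_k+\beta(r_k)).$$
So $\sup|\psi_{k,i}-\ell_i|=o(r_k)$ for each fixed $i$.

Integrating along chords parallel to $v_i$ shows that the mean over $B_W(r_k)$ of the nonnegative function $1-d\psi_{k,i}(v_i)$ tends to $0$. The dual unit ball is compact, and $\ell_i$ is its only element with value $1$ at $v_i$. Hence the mean of $\|d\psi_{k,i}-\ell_i\|$ also tends to $0$. Integrating along segments, we find for each fixed $y\in W$ that
$$|\psi_{k,i}(x+y)-\psi_{k,i}(x)-\ell_i(y)|$$
has mean tending to $0$ over $x\in B_W(r_k/2)$.

Apply Markov's inequality and a diagonal argument to all $i\in I$ and all $y$ in a countable dense set. We obtain $x_k\in B_W(r_k/2)$ such that
$$\psi_{k,i}(x_k+y)-\psi_{k,i}(x_k)\to\ell_i(y)$$
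for all these $i,y$. By the Lipschitz bound, this holds for all $y\in W$. Consequently
$$d\big(g_k(x_k+x),g_k(x_k+y)\big)\ge\psi_{k,i}(x_k+x)-\psi_{k,i}(x_k+y)-a_k\longrightarrow\ell_i(x-y)-a.\tag{6}$$

Choose isometries $\gamma_k$ such that the points $\gamma_kg_k(x_k)$ stay bounded. By properness, the ultralimit $f(x)$ of $\gamma_kg_k(x_k+x)$ exists in $X$ for every $x\in V$. Inequality (5) gives $d(fx,fy)\le\|x-y\|+a$. Taking the supremum over $i$ in (6) gives $d(fx,fy)\ge\|x-y\|-a$. ∎

## 6. Maximal flats in limit spaces

A *limit space* is a metric space $Y$ with maps $H_t^q\colon Y\to Y$, for $q\in Y$ and $t\in[0,1]$, such that:

- each $H^q$ is a combing based at $q$ satisfying (C1)–(C3) with $\kappa=0$;
- for every finite $S\subset Y$ and $\delta>0$, there are arbitrarily large $R$ and maps $S\to(X,d/R)$ that change distances by at most $\delta$.

Every asymptotic cone of $X$ is a limit space: choose a representative $(q_m)$ of each point $q$ and set $H_t^q[y_m]=[h_t^{q_m}y_m]$. In the same way, pointed ultralimits of rescaled limit spaces are limit spaces. Applying the second property to images of finite nets of small balls gives:

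> $(*)$ If a metric differential of a map from an open subset of $\mathbb R^j$ to a limit space is a norm, then this normed space is asymptotic to $X$.

Call $u\colon Y\to\mathbb R$ *convex* if $u(H_t^qy)\le(1-t)u(q)+tu(y)$ for all $q,y,t$. By (2) with $\kappa=0$, distance functions to points are convex.

In this section and the next, assume that $W$ is **maximal**: it is asymptotic to $X$, and it is not a proper subspace of a normed space asymptotic to $X$.

A *calibrated flat* in a limit space $Y$ is an isometric embedding $f\colon W\to Y$ together with convex $1$-Lipschitz functions $(u_i)_{i\in I}$ on $Y$ such that $u_i\circ f=\ell_i$ and $E\ge0$. Here $E$ and $\pi$ are given by (3), so $E\circ f=0$ and $\pi\circ f=\mathrm{id}$. We can *recenter* at $z\in W$ by passing to $f(z+\cdot)$ and $u_i-\ell_i(z)$. This does not change $E$.

**Lemma 5.** *There is $c>0$ such that every calibrated flat in every limit space satisfies*
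$$E\ge c\operatorname{dist}(\cdot,f(W)).$$

*Proof.* We first show that $E(q)=0$ implies $q\in f(W)$. Recenter so that $\pi(q)=0$, and define
$$F(x,t)=H_t^q(f(x/t)),\qquad(x,t)\in W\times(0,1].$$
This map is locally Lipschitz, and it is $1$-Lipschitz in $x$. Convexity gives
$$u_i(F(x,t))\le(1-t)u_i(q)+\ell_i(x).$$
The weighted sum of the right sides is $0$, and that of the left sides is nonnegative. So equality holds for every $i$. It follows that each $F(\cdot,t)$ is an isometric embedding and that $\pi(F(x,t))=x$.

Every metric differential $N$ of $F$ therefore satisfies
$$N(x,0)=\|x\|,\qquad N(x,s)\ge\|x\|/L.$$
By maximality and $(*)$, $N$ is not a norm. Hence $N(0,1)=0$. By Fubini's theorem and continuity, $F$ is independent of $t$. Thus $f(0)=F(0,1)=\lim_{t\to0}F(0,t)=q$.

Now suppose that no $c$ works. After rescaling and recentering, there are calibrated flats $f_m$ in limit spaces $Y_m$, and points $y_m\in Y_m$, with
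$$\operatorname{dist}(y_m,f_m(W))=1,\qquad d(y_m,f_m(0))\le2,\qquad E_m(y_m)\to0.$$
The ultralimit based at $f_m(0)$ is a calibrated flat whose excess vanishes at a point outside the flat. This contradicts the first part. ∎

**Lemma 6.** *If $f,f'\colon W\to Y$ are isometric embeddings in a limit space and $\sup_xd(fx,f'x)<\infty$, then $f(W)=f'(W)$.*

*Proof.* Consider the Busemann functions
$$b_i(y)=\lim_{\lambda\to\infty}\big(d(y,f(-\lambda v_i))-\lambda\big).$$
They are convex and $1$-Lipschitz, with $b_i\circ f=\ell_i$ and $b_i+b_{-i}\ge0$. So they calibrate $f$. Let $e$ be their excess, and define $b_i'$ and $e'$ from $f'$ in the same way.

Let $y=H_t^{f(x)}(f(z))$. Then $b_i(y)\le\ell_i((1-t)x+tz)$ for all $i$. Since $e\ge0$, equality holds for all $i$, and $e(y)=0$. Lemma 5 gives $y\in f(W)$, and so $y=f((1-t)x+tz)$.

It follows that $b_i'\circ f$ is convex on $W$ in the ordinary sense. The convex function $b_i'\circ f-\ell_i$ is bounded in absolute value by $\sup_xd(fx,f'x)$, so it is a constant $c_i$.

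For $\lambda\in[0,1]$, let $E^\lambda$ be the excess of the functions
$$u_i^\lambda=(1-\lambda)b_i+\lambda(b_i'-c_i).$$
These are convex and $1$-Lipschitz, and $u_i^\lambda\circ f=\ell_i$. Since $E^1-E^0$ is $2$-Lipschitz and vanishes on $f(W)$,
$$|E^{\lambda'}-E^\lambda|\le2|\lambda'-\lambda|\operatorname{dist}(\cdot,f(W)).$$
If $E^\lambda\ge0$, then Lemma 5 applies to $(u^\lambda_i)$ and shows that $E^{\lambda'}\ge0$ whenever $|\lambda'-\lambda|\le c/2$. Starting from $E^0=e\ge0$, we reach $E^1\ge0$ in finitely many steps.

Evaluating $E^1$ at $f'(0)$ gives $\sum_iw_ic_i\le0$. But $e'\circ f$ is identically $\sum_iw_ic_i$, and $e'\ge0$. So $e'\circ f=0$, and Lemma 5 gives $f(W)\subset f'(W)$. The reverse inclusion follows by symmetry. ∎

## 7. Proof of (B)

We return to the functions $u_i,E,\pi$ on $X$ from Section 4, with $W$ maximal.

**Proposition 7.** *There is a sublinear $\theta'$ such that, for all $k$ and all $p,q\in\Sigma_k$,*
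$$\big|d(p,q)-\|\pi p-\pi q\|\big|\le\theta'(d(p,q)).$$

The error in (2) makes the $u_i$ approximately convex only at very large scales. We use Lemma 5 at those scales, and Lemma 6 to descend to smaller ones.

*Proof.* The left side is at most $L\,d(p,q)$. So it suffices to consider sequences $k_m$ and $p_m,q_m\in\Sigma_{k_m}$ with $d(p_m,q_m)\to\infty$, and to show that the left side is $o(d(p_m,q_m))$. We suppress the index $m$. Since $d(p,q)\le2T_k$, we have $k\to\infty$. Put
$$r=2L\,d(p,q)\le4LT_k,\qquad\eta=\sup_{s\ge r}\theta(3s)/s.$$
Then $\eta\to0$, and we may assume $\eta\le1/2$. For $s\ge r$,
$$\beta(s)\le\eta s,\qquad E\ge E(p)-\eta s\ \text{ on }B(p,3s).\tag{7}$$

Call $(y,y')$ an *$s$-pair* if
$$y,y'\in B(p,s),\qquad E(y),E(y')\le E(p)+\eta s,\qquad\|\pi y-\pi y'\|\le3C\eta s.$$
Let $D(s)$ be the supremum of $d(y,y')$ over all $s$-pairs. It is nondecreasing in $s$.

**Step 1: moving a pair.** Let $r\le s\le4LT_k$, and let $(y,y')$ be an $s$-pair. Since $5LT_k\le N_k$, the maps $g=g_{y,s}$ and $g'=g_{y',s}$ are defined. Their images lie in $B(p,3s)$. By (7), $E(y)-E(gx)\le2\eta s$. So Lemma 3 gives $E(gx)\le E(p)+2\eta s$ and
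$$w_i|u_i(gx)-u_i(y)-\ell_i(x)|\le3\eta s,\qquad\|\pi(gx)-\pi y-x\|\le3C\eta s.\tag{8}$$
The same estimates hold for $g'$ and $y'$. Hence
$$(gx,g'x)\text{ is a }3s\text{-pair for every }x\in B_W(s).\tag{9}$$

**Step 2: $D(r)\le\sqrt\eta\,r$ for all large $m$.** Suppose this fails along a subsequence. Let $J\ge0$ be the least integer with $3^Jr\ge T_k$. Then $3^Jr\le4LT_k$. Let $j\in\{0,\dots,J\}$ be largest such that $s=3^jr$ satisfies $D(s)>\sqrt\eta\,s$. Choose an $s$-pair $(y,y')$ with
$$\tau:=d(y,y')>\sqrt\eta\,s.$$
Then $\eta s=o(\tau)$ and $\tau\ge\beta(s)\to\infty$.

Let $Y$ be the ultralimit of $(X,d/\tau,y)$. The sequences $y,y'$ define points $\hat y,\hat y'\in Y$ at distance $1$. Let $\hat u_i$ be the ultralimit of $(u_i-u_i(y))/\tau$, and let $\hat E,\hat\pi$ be the associated excess and coordinate map. Because the weights are summable, $\hat E$ is the ultralimit of $(E-E(y))/\tau$. By (7) and the definition of an $s$-pair,
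$$\hat E(\hat y')=0,\qquad\hat\pi(\hat y')=0.$$
We may assume, by passing to a subsequence before forming $Y$, that one of the following cases holds for all $m$.

*Case 1: $j<J$.* Then $\tau\le D(3s)\le3\sqrt\eta\,s$, so $s/\tau\to\infty$. The maps $x\mapsto g(\tau x)$ and $x\mapsto g'(\tau x)$ from Step 1 therefore have $1$-Lipschitz ultralimits $f,f'\colon W\to Y$, with $f(0)=\hat y$ and $f'(0)=\hat y'$.

By (8), both $\hat u_i\circ f-\ell_i$ and $\hat u_i\circ f'-\ell_i$ are constant. So $f$ and $f'$ are isometric embeddings. Also $\hat\pi\circ f=\hat\pi\circ f'=\mathrm{id}$. By (9) and $D(3s)\le3\tau$, we have $d(fx,f'x)\le3$ for all $x$.

Lemma 6 gives $f(W)=f'(W)$. Applying $\hat\pi$ gives $f=f'$, contradicting $\hat y\ne\hat y'$.

*Case 2: $j=J$.* Then $s\ge T_k$, so
$$\kappa(3R_k)\le\varepsilon_kR_k\le\beta(T_k)\le\eta s=o(\tau).$$
Points of $Y$ are represented by sequences at distance $O(T_k)=o(R_k)$ from $o_k$. Thus (2), with $\rho=3R_k$, shows that every $\hat u_i$ is convex.

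Since $p\in\Sigma_k$, we have $E(p)\le E(o_k)+\theta(T_k)\le2\eta s$. So $E(y)\le3\eta s$, and (4) gives $E\ge E(y)-4\eta s$ on all of $X$. In particular $\hat E\ge0$.

Put $s'=\min\{N_k,\eta^{-1/4}s\}\ge s$. Since $\tau\le2s\le8LT_k$, we have $s'/\tau\to\infty$. Also $\beta(s')\le\eta^{3/4}s=o(\tau)$. By Lemma 3(a),(c), the ultralimit of $x\mapsto g_{y,s'}(\tau x)$ is a $1$-Lipschitz map $f\colon W\to Y$ with $f(0)=\hat y$ and $\hat u_i\circ f=\ell_i$. It is therefore a calibrated flat.

Lemma 5 gives $\hat y'\in f(W)$. Since $\hat\pi(\hat y')=0$, we get $\hat y'=f(0)=\hat y$, again a contradiction.

**Step 3: conclusion.** Put $x=\pi q-\pi p$, so that $\|x\|\le r/2$, and let $q'=g_{p,r}(x)$. Lemma 3 gives
$$d(p,q')\le\|x\|+\eta r\le r,\qquad E(q')\le E(p)+\eta r.$$
Since $q\in\Sigma_k$, also $E(q)\le E(p)+\theta(d(p,q))\le E(p)+\eta r$. Applying (8) to the $r$-pair $(p,p)$ gives $\|\pi q'-\pi q\|\le3C\eta r$. So $(q,q')$ is an $r$-pair, and Step 2 gives $d(q,q')=o(r)$.

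Finally, (8) gives $d(p,q')\ge\ell_i(x)-3\eta r/w_i$ for every $i$. Maxima of finitely many $\ell_i$ approximate the norm uniformly on the unit ball. Hence $d(p,q')=\|x\|+o(r)$, and so $d(p,q)=\|x\|+o(r)$. ∎

**Completion of the proof of (B).** We may assume $V\neq0$. By (A), $V$ is a subspace of a maximal $W$, so it suffices to construct $f$ on $W$.

For each $x\in W$ and all large $k$, Lemma 4 provides $f_k(x)\in\Sigma_k$ with $\|\pi f_k(x)-x\|\le C_1$. Proposition 7 gives
$$\big|d(f_kx,f_ky)-\|x-y\|\big|\le\theta'(d(f_kx,f_ky))+2C_1 .$$
Since $\theta'$ is sublinear, this implies $d(f_kx,f_ky)\le2\|x-y\|+C_2$, with $C_2$ independent of $k,x,y$. The error is therefore at most $\kappa'(\|x-y\|)$, where
$$\kappa'(s)=\theta'(2s+C_2)+2C_1.$$
Choose isometries $\gamma_k$ such that the points $\gamma_kf_k(0)$ stay bounded. By properness, the pointwise ultralimit $f$ of $\gamma_kf_k$ exists in $X$. It satisfies the same estimate. ∎

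## 8. Proofs of the corollaries

**Proof of Corollary 1.** Let $n=\operatorname{asrk}X$, which is finite by (A). By (B), $X$ contains an $n$-dimensional quasiflat. By cocompactness, every asymptotic cone $Y$ then contains a bi-Lipschitz copy of $\mathbb R^n$. Conversely, a $j$-dimensional quasiflat gives a bi-Lipschitz map from $\mathbb R^j$ to a cone. Its metric differentials are norms, so $j\le n$ by $(*)$.

It remains to show $\dim K\le n$ for compact $K\subset Y$. We use three facts about compact metric spaces $K$ [HW]:

- (i) If $K$ maps continuously, with arbitrarily small fibers, to compacta of dimension at most $j$, then $\dim K\le j$.
- (ii) If $K$ has zero $j$-dimensional Hausdorff measure, then $\dim K\le j-1$.
- (iii) If $\dim K\le1$, then every continuous map from a closed subset of $K$ to $S^1$ extends to $K$.

Take a finite open cover of $K$ by sets of diameter at most $\delta$. Let $P$ be its nerve and $\nu\colon K\to P$ a map given by a subordinate partition of unity. Define $\psi\colon P\to Y$ on vertices by choosing a point in each set of the cover. Extend it inductively over each simplex $\Delta$, with barycenter $b$, by
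$$\psi((1-t)b+t\xi)=H_t^q(\psi(\xi)),\qquad\xi\in\partial\Delta,$$
where $q$ is the image of a chosen vertex of $\Delta$.

The map $\psi$ is Lipschitz on each simplex. Since distance functions are convex, $\psi(\Delta)$ lies in every closed ball containing the images of the vertices of $\Delta$. Hence $\psi\nu\colon K\to\psi(P)$ moves points by at most $\delta$, and its fibers have diameter at most $2\delta$.

Suppose first that $n<\dim K=j<\infty$. We can then take $\dim P\le j$. By $(*)$, the metric differentials of $\psi$ on the $j$-simplices are degenerate, so $\psi(P)$ has zero $j$-dimensional Hausdorff measure. Facts (ii) and (i) give $\dim K\le j-1$, a contradiction. Thus every finite-dimensional compact subset of $Y$ has dimension at most $n$.

For arbitrary $K$, each $\psi(P)$ is finite-dimensional by (ii), so it has dimension at most $n$. Now (i) gives $\dim K\le n$.

Finally, let $X$ be geodesic. If $n\ge2$, then $X$ contains a quasi-isometrically embedded plane. Suppose $n\le1$. A simple closed curve $S$ in a cone would be null-homotopic in the compact set $\bigcup_tH_t^q(S)$. By (iii), this set retracts onto $S$, which is impossible. So every asymptotic cone of $X$ is a real tree. For geodesic spaces, this is equivalent to Gromov hyperbolicity [DK]. ∎

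**Proof of Corollary 2.** Write $t\in(0,1]$ as $t=s2^{-m}$ with $s\in(\frac12,1]$ and an integer $m\ge0$. Put
$$h_t=c_s\circ(c_{1/2})^m,\qquad h_0\equiv o.$$
The path $t\mapsto h_tx$ is a concatenation of geodesics of speed $d(o,x)$, and it joins $o$ to $x$ in time $1$. It is therefore a constant-speed geodesic, so (C2) and (C3) hold.

Since $(c_{1/2})^j$ maps $B(o,\rho)$ into $B(o,2^{-j}\rho)$, iterating the hypothesis gives
$$d(h_tx,h_ty)\le t\,d(x,y)+\sum_{l=0}^m2^{1-l}\omega(2^{l-m}\rho).$$
As $2^{-m}\le2t$, condition (C1) holds with the nondecreasing function
$$\kappa(r)=\sum_{l\ge0}2^{1-l}\omega(2^{l+1}r).$$
For $r>0$ we have $\kappa(r)\le8r\int_{2r}^\infty\omega(u)u^{-2}\,du$, so $\kappa$ is sublinear. The Main Theorem and Corollary 1 now apply.

Under the approximate CAT(0) inequality, any choice of geodesics from $o$ satisfies the hypothesis with error $\omega(2\rho)$. ∎
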